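# Amoebots with joint movements can be reconfigured in O(log n) rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Michail, Padalkin and Scheideler (SAND 2026) showed that joint movements can reconfigure any connected structure of $n$ amoebots into any other in $O(\sqrt n\log n)$ rounds. They asked whether polylogarithmic, or even constant, time is possible. We prove that $O(\log n)$ rounds suffice, with no metamodules and no assumption on the shapes. The bound also holds for labeled amoebots, where it is optimal.

## 1. Introduction

Amoebots are robots on the triangular grid that move by expanding and contracting. With *joint movements*, proposed by Feldmann et al. [5] and formalized by Padalkin, Kumar and Scheideler [7], they can push and pull one another. The *universal reconfiguration problem* asks how many rounds a central scheduler needs to turn one connected structure of $n$ contracted amoebots into another.

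**Previous results.**

- Aloupis et al. [2] reconfigure crystalline robots in $O(\log n)$ parallel steps, provided the robots are assembled from square blocks of atoms.
- Padalkin et al. [7] transfer this bound to amoebot structures that are already assembled from metamodules.
- For arbitrary structures, the best bound we know of is $O(\sqrt n\log n)$, due to Kumar, Michail, Padalkin and Scheideler [6]. They call it "a central open question" whether polylogarithmic or even constant time is achievable.

**New results.** Let $n\ge2$.

**Theorem 1.** *Every connected structure of $n$ contracted amoebots can be reconfigured into a line, and hence into any other such structure, in $O(\log n)$ rounds.*

**Theorem 2.** *If the amoebots are labeled and each has a prescribed place in the target, the worst-case number of rounds is $\Theta(\log n)$.*

Theorem 1 answers the polylogarithmic question. We do not decide whether constant time is possible for unlabeled amoebots. As in [6], the algorithm is centralized. Its constants are large.

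**Method and credit.** The key idea comes from the work of Akitaya et al. [1] on sliding squares. They draw surplus modules along a tree-like skeleton and thicken part of the structure until connectivity is no longer an obstacle. This lets them *build* the scaffold that earlier algorithms had to assume. They do so once, in time linear in the perimeter.

We thicken in many places at once, and again at every scale. Even a thin path has a surplus, because expanded amoebots can cover it. For each scale $L$ we define a coarse copy of the input, called a *machine*. Local thickening takes the machine of scale $L$ to that of scale $2L$ in $O(1)$ rounds.

Merging cells dyadically is an idea from [2]. Lemma 1 generalizes the shearing primitive of [6]. The jump in Lemma 8 is a token-sliding argument in the spirit of [4], and Section 8 uses Beneš's recursion [3]. We prove everything we need.

## 2. Model

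The grid is $\mathbb Z^2$ with unit vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. We call these axes horizontal, vertical and diagonal. Distances are graph distances.

An amoebot occupies one node (*contracted*) or two adjacent nodes (*expanded*). A *structure* consists of amoebots on disjoint nodes whose union is connected, and is considered up to translation. Adjacent nodes of different amoebots are joined by *bonds*.

In a round, the scheduler first releases some bonds, keeping the structure connected. Each amoebot may then do one of the following:

- expand along an axis, assigning each of its remaining bonds to one of its two ends;
- contract;
- take part in a *handover*, in which a contracted amoebot takes over an adjacent node from an expanded one.

The remaining bonds keep their length and direction, so expansions and contractions push and pull other amoebots. Finally, all neighbors bond again.

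The model of [6] forbids collisions at the end of a round. The model of [7] runs all movements at uniform speed and forbids collisions among amoebots and remaining bonds at all times. Our schedules obey the stricter rule. Schedules can be reversed.

Three kinds of move displace nobody else, and we call them *static*: a handover, an expansion into an empty node, and a contraction that leaves the occupied nodes connected.

## 3. Moving amoebots along wires

**Lemma 1 (swing).** *Let $p_0,\dots,p_k$ be a path of contracted amoebots. Let $d$ be a unit vector such that $p_j-p_i$ is never a negative multiple of $d$ for $i<j$. Choose any steps $p_i-p_{i-1}$ for which $p_i-p_{i-1}+d$ is a unit vector. If the swept area contains nothing else, two rounds add $d$ to all chosen steps while keeping $p_0$ fixed.*

*Proof.* Keep only the bonds of the path and the attachment of $p_0$. For each chosen step, $p_i$ expands in direction $d$, with its predecessor bonded to its tail and its successor to its head.

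The displacement in direction $d$ is nondecreasing along the path. So on each grid line parallel to $d$, the order is preserved and no gap shrinks. Every bond lies in one such line or joins two neighboring ones, so no bonds cross. The heads and the unexpanded amoebots now form the new path, and the tails are vacated statically. ∎

In particular, a straight row can be turned by $60^\circ$ about its first amoebot, inside the triangle spanned by its two positions. We also obtain the following.

**Straightening.** A path of contracted amoebots with steps in $\{(1,0),(1,-1),(0,1),(0,-1)\}$ becomes a horizontal line in six rounds. Add $(1,0)$ to the steps $(0,-1)$. Then add $(1,-1)$ to the steps $(0,1)$. Finally add $(0,1)$ to the steps $(1,-1)$. Lemma 1 applies because $x$ is nondecreasing along the path, and strictly increasing in the last application.

A *wire* is a sequence of amoebots that covers consecutive nodes of a grid line and keeps bonds to the rest of the structure only at its ends. Its *length* is its number of nodes. In one round we may choose anew which of its amoebots are expanded. If the length is unchanged, neither end moves.

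Fix an integer $\kappa\ge1$. A *junction* is a contracted amoebot $v$ such that everything else within distance $4\kappa$ belongs to wires that start next to $v$ and run straight away from it.

A *rod* is a wire of contracted amoebots that starts at a junction. Its far end is free, or carries a rigid load attached nowhere else. An unused direction at a junction counts as a rod of length $0$.

**Lemma 2 (pumping).** *Let two rods be connected through $O(1)$ junctions and wires, and let all other nonempty wires at these junctions have length at least $4\kappa$. For $k\le\kappa$, we can shorten one rod by $k$ and lengthen the other by $k$ in $O(1)$ rounds, restoring all other wires. We require that each rod has length $0$ or at least $\kappa$, both before and after, and that its far end and load move through empty space, clear of the other junctions.*

*Proof.* We first pass $k$ amoebots between consecutive directions $u,u'$ at a junction $v$.

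Suppose the wire in direction $u$ has at least $2k$ contracted amoebots. Rearrange it so that its first $2k$ amoebots are contracted, and pair these up. For each pair $A,B$, on nodes $z,z+u$, do the following in parallel:

1. $A$ expands into $z+u'$.
2. $A$ hands $z$ over to $B$.
3. $A$ expands into $z+u+u'$.

Call this *peeling*. The wire keeps its length and loses $k$ amoebots, which form a parallel wire starting at $v+u+u'$. Contract the new wire toward that node and swing it into direction $u'$.

If direction $u'$ has a wire with at least $k$ expanded amoebots, that wire absorbs the row by the mirrored, reversed procedure. If $u'$ is unused, each amoebot of the row steps statically by $-u$, giving a rod of length $k$. This last transfer can be reversed. A rod of length $k$ can also be swung about $v$ into a neighboring unused direction. Apart from the rearrangement of wires, all of this happens within distance $2k+1$ of $v$.

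Now take a shortest chain of wires and unused directions from the first rod to the second, in which neighbors in the chain are consecutive at some junction. We pass $k$ amoebots across each link.

An intermediate wire has at least $k$ expanded or at least $2k$ contracted amoebots, since its length is at least $4k$. In the first case it receives before it gives. In the second it gives before it receives. An unused direction receives first. These conditions compare only consecutive links of a chain, so some order satisfies all of them.

A nonempty receiving rod expands $k$ amoebots beforehand. A giving rod that remains nonempty contracts $k$ amoebots afterward. ∎

We call the $k$ amoebots moved a *packet*.

## 4. Machines

Let $L$ be a multiple of $1536$, and put $\rho=L/32$ and $\kappa=\rho/16$. The *$S$-grid* is the triangular grid scaled by $S$. An *$S$-cell* is a square $v+[0,S]^2$ with $v\in S\mathbb Z^2$.

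**Roads.** A *road* covers a straight segment with ends in $3\mathbb Z^2$. It has a contracted amoebot at each of its points in $3\mathbb Z^2$, and one expanded amoebot between consecutive such points. A road of length $\ell$ thus uses $2\ell/3+1$ amoebots.

**Rooms.** A *room* of side $S$ is a square whose four sides (*walls*) are roads and which contains a *tank*. Put $\sigma=S/32$ and $w=24\sigma$, and place the origin at the southwest corner. The tank consists of contracted amoebots and has three parts:

- the *holder*, a rod on the nodes $(i,2\sigma-i)$ for $0<i<\sigma$;
- the *stack*, the rectangle $\sigma\le x<\sigma+w$, $\sigma<y\le\sigma+h$, bonded to the tip $(\sigma-1,\sigma+1)$ of the holder;
- the *arm*, a rod of length $\sigma/2+t$ running east from the wall node $(0,\sigma)$.

Here $h\ge0$ and $0\le t<w$. The *content* of the room is $hw+t$. If the content is at most $\frac{11}{16}S^2$, the stack is at distance at least $\sigma$ from all walls. A room with content $S$ has fewer than $4S$ amoebots in total.

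**Machines.** An *$L$-machine* is a connected structure consisting of

- rooms on $L$-cells or $2L$-cells with disjoint interiors, and
- roads on edges of the $L$-grid that avoid these interiors.

It is *good* if every room of side $S$ has content in $[L,\frac58S^2]$, and every road node is within distance $c_0L$ of a room along the roads. Here $c_0$ is an absolute constant supplied by Lemma 5.

The road nodes in $\rho\mathbb Z^2$ are junctions. They cut the roads into wires of length $\rho-1$.

**Tanks supply and accept packets.** The arm is a rod, so we only have to move rows between the stack and the arm. Suppose $h\ge1$ and $t\le\kappa$.

The tip of the holder expands south and carries the stack down by one. The corner $(\sigma,\sigma)$ of the stack is now adjacent to $(\sigma-1,\sigma+1)$, so the tip can contract back statically. Stretch the arm to length $\sigma-1$, so that it forms one wire with the bottom row. Bond the other rows to the holder and contract this wire.

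This changes $(h,t)$ to $(h-1,t+w)$. We do it when the arm runs short, and reverse it when $t$ reaches $w$.

**Building and removing.** A *bank* is a set of $O(1)$ tanks or long rods, connected to the work site through $O(1)$ junctions, that supplies and accepts the packets we need.

To build a piece of road of length $\rho$, grow a rod with the right number of amoebots and then stretch it in one round. While packets are moving, its tip is at distance at least $\rho/3>4\kappa$ from the next junction. The reverse procedure removes a piece that is a dead end or lies on a cycle. Holders and arms are rods and are grown directly.

So, with a bank, we can build or remove an edge of the $L$-grid or an empty tank in $O(1)$ rounds. The same holds for moving $O(L)$ amoebots between nearby tanks.

**Lemma 3 (merging).** *Four rooms of side $L$ that form a square, each with content at most $\frac58L^2$, can be turned into one room of side $2L$ with the same total content. This takes $O(1)$ rounds, exchanges $O(L)$ amoebots with a bank, and keeps the outer walls.*

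*Proof.* Let the square be $[0,64\rho]^2$. Deposit content in the bank until $t=0$ in all four rooms and the total number of stack rows is even. Each stack has fewer than $27\rho$ rows. Remove the vertical inner wall above height $34\rho$.

Build a *crane*: a rod running east from $(0,62\rho)$, whose last amoebot is the junction of a second rod running south. By Lemma 2, the crane can bond to the middle of the top row of a rectangle and translate it horizontally or vertically through empty space in $O(1)$ rounds. Proceed as follows, skipping moves of empty rectangles.

1. Hold the northwest stack with the crane. Remove the holder, arm and floor of its room, and lower the stack onto the southwest stack. Do the same in the east. This leaves two towers, each held by the holder of a southern room.
2. Remove the vertical inner wall above height $2\rho$. If the towers have $h_1>h_2$ rows, lift the top $(h_1-h_2)/2$ rows of the taller one by $3\rho$. Carry them across and lower them onto the other tower.
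3. Hold the eastern tower. Remove its holder and arm and the rest of the inner wall. Move it west by $8\rho$, so that the towers form one rectangle of width $48\rho$.
4. Remove the last holder and arm, and move the rectangle by $(\rho,\rho)$. Build the holder and arm of the large room. Remove the crane and return the deposited content.

Throughout, the stacks stay below height $60\rho$ and at distance at least $\rho$ from every junction. So Lemma 2 always applies. ∎

The next lemma is the thickening step. It shows that any local change between good machines is cheap.

**Lemma 4 (windows).** *For every $c$ there is an $R$ such that the following holds for all large $L$. Let $Y,Y'$ be good $L$-machines of diameter at least $RL$. Suppose they differ only in the interiors of some squares (windows) that are made of $2L$-cells, have side at most $cL$, and are pairwise more than $RL$ apart. Suppose each window contains equally many amoebots of $Y$ and of $Y'$. Then $Y$ can be reconfigured into $Y'$ in $O_c(1)$ rounds.*

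*Proof.* Consider a window $W$ in which the machines differ. Take a road path that starts on the boundary of $W$, then stays outside $W$, and ends on first reaching distance $RL/4$ from $W$. Every point of it is within road distance $c_0L$ of a room.

Hence, for any given $N$, a large enough $R$ yields $N$ distinct rooms within distance $RL/3$ of $W$, joined to its boundary by roads outside $W$. These rooms and roads are the same in $Y$ and $Y'$. They form our bank, which can supply $NL$ amoebots and accept $L^2/16$. The steps below exchange $O_c(L)$ amoebots with it, independently of $N$. So it suffices when $N$ and $L$ are large.

*Thicken* $Y$ in $W$ as follows.

1. Working outward from the end of the path, build every missing horizontal and vertical edge of the $L$-grid in $W$ that is not inside a room.
2. Remove all diagonal roads in $W$.
3. Install an empty tank in every $L$-cell of $W$ that is not part of a room.
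4. Split each room of side $2L$ into four by reversing Lemma 3.

Now $W$ is a full array of rooms of side $L$, with contents in $[0,\frac58L^2]$ and the same total content as before. Call the result $Z$, and obtain $Z'$ from $Y'$ in the same way. It remains to turn $Z$ into $Z'$.

Only $O_c(L)$ amoebots of $Y$ or $Y'$ in $W$ are not content. So the total contents in $W$ differ by $O_c(L)$, and we equalize them using the bank.

By merging a $2\times2$ block of rooms and splitting it differently, we can swap the contents of neighboring rooms or transfer any admissible amount between them. Using swaps, we can therefore transfer between any two rooms of $W$. After $O_c(1)$ transfers, all contents in $W$ agree with $Z'$. The total content of the bank then agrees as well, and pumping corrects its individual tanks.

Different windows use disjoint regions, and the junctions on the roads never move. During thickening and redistribution, a road is removed only if it is a dead end or has a bypass inside its window. So all windows can be treated simultaneously. Finally, reverse the schedule from $Y'$ to $Z'$. ∎

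## 5. A machine for every scale

Let $X$ be the set of input nodes. Fix a rooted spanning tree $T$ of $X$ that uses a diagonal edge only if the other two corners of its unit square are empty. Such a tree exists, because every other diagonal can be bypassed through an occupied corner.

The *home* of a node $x=(x_1,x_2)$ is
$$f(x)=\bigl(x_1+\lfloor x_1/3\rfloor+1,\;x_2+\lfloor x_2/3\rfloor+1\bigr).$$
Then
$$|f(x)-f(y)|\le\tfrac43|x-y|+2. \tag{1}$$
No coordinate of a home is divisible by $4$. So each home is interior to one $S$-cell, and an $S$-cell contains at most $\frac9{16}S^2$ homes.

Two inequalities drive the construction. Dense regions fit into rooms because $\frac9{16}<\frac58$. Thin regions can pay for their roads because $\frac43\cdot\frac23<1$. Every machine is defined directly from $T$, so losses do not accumulate from scale to scale.

Put $L_j=2^jL_0$, and let $J$ be the largest index with $R'L_J\le\operatorname{diam}f(X)$. The constants are chosen in this order: those of Lemma 5, then $R$ from Lemma 4, then a large $R'$, then a large multiple $L_0$ of $1536$. We assume until Section 7 that $n$ is sufficiently large. Then $J$ exists, $J=O(\log n)$, and $n\ge300L_J$.

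**Pieces.** A tree of maximum degree $6$ with at least $K$ nodes can be partitioned into subtrees of sizes in $[K,7K]$. To see this, repeatedly cut off a minimal rooted subtree with at least $K$ nodes, and add the final remainder to an adjacent part.

Applying this for $j=J,J-1,\dots,0$ gives nested partitions $\mathcal P_j$ of $T$ into *pieces* of sizes in $[300L_j,2100L_j]$. A piece $P\in\mathcal P_j$ has *scale* $S(P)=L_j$ and a top node $r(P)$. Pieces inherit a parent-child relation from $T$.

**Plans.** A *plan* at scale $L=L_j$ consists of

- a partition of $T$ into pieces from $\mathcal P_j$ and $\mathcal P_{j+1}$, and
- a tiling of the plane by $L$-cells and $2L$-cells, called *tiles*.

We require that all pieces have scale $L$ or all tiles have side $2L$.

We now assign a machine to each plan. Below, "first" refers to a fixed order of $\mathbb Z^2$. Pieces are ordered by their top nodes, and tiles by their southwest corners.

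For $x\in P$, let $[x]$ be the southwest corner of the $S(P)$-cell containing $f(x)$. It lies in the closed tile of $f(x)$, within distance $4L$ of $f(x)$. The *connector* between two nodes is a shortest path with at most one bend, chosen by a fixed rule. If both nodes are in $S\mathbb Z^2$, it runs on the $S$-grid.

**Routes and depots.** Suppose $P$ has $k$ child pieces. The subtree of $T$ spanned by $r(P)$ and their top nodes has at most $|P|+k$ edges. Cutting it at these nodes and at its branch points gives at most $2k$ paths. Replace each such path, from $x$ to $y$ say, by the connector from $[x]$ to $[y]$.

The union of these connectors, together with the point $[r(P)]$, is the *route* of $P$. The *depot* of $P$ is the tile containing $f(r(P))$.

By (1), roads on the connector that replaces a path of $\ell$ edges use at most $\frac23(\frac43\ell+2+8L)+1$ amoebots. Give the depot a room with content equal to its side. Then the route and the depot together use at most
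$$\tfrac89|P|+11kL+8L \tag{2}$$
amoebots.

**Funds.** Each piece that has a parent donates its first $11S(P)$ nodes to that parent. The *fund* of $P$ consists of its other nodes and the donations it receives. Funds are disjoint, and the fund of $P$ has size at least
$$|P|-22L+11kL. \tag{3}$$
Since $|P|\ge300L$, the quantity (3) is at least (2).

**Heavy tiles.** A tile of side $S$ is *heavy* if it contains at least $AS$ homes, for a constant $A$ fixed below. Let $P$ be the piece of the first node with its home in the tile. The *link* of the heavy tile is the connector from its southwest corner to $[r(P)]$.

**The machine of a plan.** Put a room, with content equal to its side, on every depot and every heavy tile. Put roads on all routes and links, omitting the parts inside rooms. Call this the *skeleton* $E$. Then adjust the contents by three rules.

1. Each amoebot of $E$ that lies on the route or in the depot of some piece is charged to the first such piece. A piece charged $q$ amoebots declares the first $q$ nodes of its fund *spent*. This is possible by (2) and (3).
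2. Each unspent node $x$ adds one to the content of a room. This is the tile of $f(x)$ if that tile is heavy, and otherwise the depot of the piece containing $x$.
3. Each uncharged amoebot of $E$ lies in a heavy tile or on its link. It subtracts one from the content of the first such tile.

**Lemma 5.** *For suitable absolute constants $A,c_0$ and all large $L$, this defines a good $L$-machine with $n$ amoebots and diameter $\operatorname{diam}f(X)\pm O(L)$. Near any point, it depends only on the part of the plan within distance $O(L)$.*

*Proof.* If $s$ nodes are spent, the number of amoebots is $|E|+(n-s)-(|E|-s)=n$.

Each route is connected and meets its depot and the routes of its children. Each heavy tile is linked to a route. Replacing a solid tile by its walls preserves connectivity. So the machine is connected.

Pieces have diameter $O(L)$. Hence routes, links and all three rules have range $O(L)$, with a constant independent of $A$. This gives the claims about diameter and locality. Each route or link consists of $O(1)$ edges of the $L$-grid and meets a room, which gives $c_0$.

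It remains to bound the contents. Each spent node corresponds to a distinct amoebot of $E$ within distance $O(L)$ of its home, and $E$ has $O(L)$ amoebots per $L$-cell. So there is a constant $C$, independent of $A$, such that at most $CL$ spent nodes have their homes in any one tile, and rule 3 subtracts at most $CL$ from it. With $A=2C$, no room ends with less content than it has in $E$.

Finally, a room of side $S$ receives at most $\frac9{16}S^2$ nodes from its own tile, and $O(AL)$ nodes from nearby tiles that are not heavy. Its content is therefore at most $\frac58S^2$ for large $L$. ∎

Let $Y_j$ be the machine of the plan formed by $\mathcal P_j$ and all $L_j$-cells. The construction refers only to the pieces, their scales and the tiles. So $Y_j$ is the same structure whether we regard this as a plan at scale $L_j$ or at scale $L_{j-1}$.

**Proposition 6.** *For $j<J$, $Y_j$ can be reconfigured into $Y_{j+1}$ in $O(1)$ rounds.*

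*Proof.* Let $L=L_j$. We change the plan in two passes, each making one change per $2L$-cell $Q$.

- In the first pass, $Q$ replaces its four tiles.
- In the second pass, all pieces $P\in\mathcal P_{j+1}$ with $f(r(P))\in Q$ replace their subpieces.

By Lemma 5, a change affects the machine only inside a window of side $cL$ around $Q$, for an absolute constant $c$. Color the $2L$-cells periodically with $O(1)$ colors, so that windows of equal color are more than $RL$ apart. Make all changes of one color together.

Any one of these changes, made alone, also gives a machine with $n$ amoebots. By locality, the number of amoebots in each window is therefore preserved. Lemma 4 realizes each color in $O(1)$ rounds. ∎

## 6. Building the first machine

A *spare* consists of two contracted amoebots joined by a path of at most ten expanded amoebots that lie lengthwise along it. Handovers within a spare produce two adjacent contracted amoebots.

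**Lemma 7.** *One round turns $X$ into a structure $X^*$ in which each amoebot $x$ has one end, its head, at $f(x)$, and neighbors in $T$ remain adjacent. The amoebots of every descending path of $T$ with $12$ edges include a spare.*

*Proof.* Keep only the bonds of $T$. For a node $x$ with parent $p$, the vector $\delta=f(x)-f(p)-(x-p)$ is zero or a unit vector. If it is nonzero, $x$ expands by $\delta$, with its parent bonded to its tail and its children to its head.

At time $\tau$, the head of $x$ is at $(1-\tau)x+\tau f(x)$, up to a common translation. These points are vertices of a stretched rectangular grid. Horizontal and vertical tree edges run along its sides. A diagonal edge stays in its own closed rectangle. The other two corners of that rectangle are empty, so $T$ uses neither a side of it nor the diagonal of a rectangle sharing a side with it. Hence nothing collides.

We have $\delta\neq0$ exactly when the edge joins two different blocks of the partition of $\mathbb Z^2$ into $3\times3$ blocks. Suppose all six edges of some path in $T$ do so.

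If one of the four inner steps is diagonal, say $(1,-1)$, then by the choice of $T$ both neighboring steps lie in $\{(1,0),(0,-1),(1,-1)\}$. These three steps are monotone in both coordinates. They cross at most one block boundary in each coordinate, a contradiction.

So all four inner edges are horizontal or vertical. But such edges between blocks form components with at most four nodes, again a contradiction.

Thus every six consecutive edges include one whose lower endpoint stays contracted. Along a descending path, the expanded amoebots lie lengthwise. ∎

We next prove a version of Lemma 4 for individual amoebots.

**Lemma 8 (small windows).** *For every $a$ there is a $b$ with the following property. Let $Y$ be a structure of diameter at least $b$ in which every node is joined to a spare by an occupied path of length at most $a$. Let $Y'$ differ from $Y$ only in amoebots interior to some squares of side at most $a$, pairwise more than $b$ apart. Suppose each square contains equally many amoebots of both structures. Then $Y$ can be reconfigured into $Y'$ in $O_a(1)$ rounds.*

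*Proof.* Suppose an expanded amoebot occupies an edge $e$, and contracted amoebots occupy adjacent nodes $y,z$. Let an occupied path of length $r$ join $z$ to $e$. We claim that $O(r)$ handovers produce two contracted amoebots on $e$ and an expanded one on $yz$, with no other change. Call this a *jump* from $e$ to $yz$.

We use induction on $r$. Take a shortest path from $\{y,z\}$ to $e$, say starting at $z$, and let $x$ be its next node.

- If $x$ holds a contracted amoebot, jump from $e$ to $zx$ by induction. Then hand $z$ over to the amoebot on $y$.
- If an expanded amoebot occupies $xx'$, two handovers move the expanded edge from $xx'$ to $zx$ and then to $yz$. Unless $xx'=e$, finish with a jump from $e$ to $xx'$, by induction.

This proves the claim.

Consider a square $W$ in which the structures differ. Take an occupied path that starts at a boundary node of $W$ and then leads far away outside $W$. If $b$ is large, we find along it as many disjoint spares as $W$ has nodes, all well outside $W$ and within distance $O_a(1)$. Turn each into a pair of adjacent contracted amoebots.

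Now visit the nodes of $W$, beginning with the start of the path, so that each later node is adjacent to an earlier one. If the current node is empty, an earlier neighbor expands into it. If the current node now belongs to an expanded amoebot, jump from that amoebot to the next unused pair. All visited nodes then hold contracted amoebots.

At the end, $W$ is completely filled. Do the same from $Y'$, using the same pairs in the same order. The two results can differ only in the number of pairs used. This number is the same, because the numbers of amoebots agree.

Filling uses $O_a(1)$ static moves within distance $O_a(1)$ of $W$ and vacates no node. So all squares can be filled at once. Run the filling from $Y$ forward and the filling from $Y'$ backward. ∎

**Proposition 9.** *$X^*$ can be reconfigured into $Y_0$ in $O(\log n)$ rounds.*

*Proof.* Let $L=L_0$, a constant, and use the $L$-cells as tiles. Declare some pieces of $\mathcal P_0$ *finished*, in such a way that each finished piece has at most one unfinished child. We define a corresponding *hybrid* structure.

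Apply the construction of Section 5 to the finished pieces alone. Only their nodes are donated, distributed, or used to define heavy tiles and links. If a finished piece has an unfinished child $P'$, give it a second depot on the tile of $f(r(P'))$. Rule 2 still uses its first depot.

The bound (2) holds because two rooms of side $L$ use fewer than $8L$ amoebots. The bound (3) holds because the piece donates at most $11L$ nodes and misses at most one donation. Call the union of the resulting roads and closed room tiles the *territory*.

Now add the amoebots of the unfinished pieces in their positions in $X^*$, with two exceptions.

- An amoebot lying partly in the territory is contracted to its outside node.
- An amoebot lying entirely in the territory is added to a tank. We use the room containing its head if there is one, and otherwise the first nearest room.

A room still receives at most $\frac9{16}L^2$ nodes from its own tile and $O(AL)$ from elsewhere. So the contents satisfy the bounds of Lemma 5. The hybrid has $n$ amoebots and depends locally on the set of finished pieces. It is $X^*$ if no piece is finished, and $Y_0$ if all are.

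*The hybrid is connected.* Consider the territory together with the nodes of the unfinished amoebots in $X^*$. A parent and a child that are both finished, or both unfinished, are joined in this set. The top node of an unfinished child of a finished piece has its head in that piece's second depot.

If $P$ is finished and its parent is not, then $f(r(P))$ is interior to the depot of $P$. The head of the parent of $r(P)$ is within distance $2$ of it, and so lies in the depot or next to it. The set is therefore connected. Replacing solid tiles by rooms keeps it connected.

*Spares are everywhere.* From a road or a tank, a path of length $O(L)$ leads to a holder, which contains a spare. From an unfinished amoebot, follow a path of $24$ edges in $T$. If its amoebots are all unfinished and avoid the territory, it contains a spare by Lemma 7, since it ascends or descends for $12$ consecutive edges. Otherwise it leads to a node next to the territory, and hence to a road.

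*Order of finishing.* The *rank* of a piece $P$ is $\lfloor\log_2 s\rfloor$, where $s$ is the size of the subtree of $T$ rooted at $r(P)$. At most one child of $P$ has the same rank, and the others have smaller rank. So we may finish the pieces by increasing rank, in any order within a rank.

Group the pieces of one rank by the cell containing $f(r(P))$. Color the cells with $O(1)$ colors so that cells of equal color are far apart. As in Proposition 6, finishing one color changes the hybrid only in well-separated squares of bounded size, and preserves the number of amoebots in each. Lemma 8 does this in $O(1)$ rounds. There are $O(\log n)$ ranks. ∎

## 7. Proof of Theorem 1

If $n$ is bounded, static moves suffice. Root a spanning tree at an easternmost amoebot and grow a line eastward from it. In each step the tip of the line expands, handovers pass the expansion to a leaf not on the line, and that leaf's node is vacated.

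For large $n$, Lemma 7 and Propositions 9 and 6 reach $Y_J$ in $O(\log n)$ rounds. Put $L=L_J$. This machine has diameter $O(L)$, so it has $O(1)$ rooms and road edges. We turn it into a horizontal line in $O(1)$ rounds. Let $B$ be a sufficiently large constant.

*Case 1: the total content is at most $BL$.* Grow a rod westward from a westernmost junction. Pump into it all contents, then all arms and holders, and then all roads, removing cycle edges first and dead ends afterward. This takes $O(1)$ packets and leaves a line.

*Case 2: the total content exceeds $BL$.* Take a square $W$ of $L$-cells, of side $2^iL=O(L)$, that contains the machine. Using the existing tanks as a bank, turn $W$ into a full array of rooms by steps 1–3 in the proof of Lemma 4. Then grow a rod westward from the southwest corner of $W$, of length a large constant times $L$. The choice of $B$ pays for both.

With this rod as the bank, apply Lemma 3 at scales $L,2L,\dots$ until $W$ is a single room. Grow a second rod westward from the junction at the base of its holder. Pump the first rod, the arm and the walls into it.

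What remains is a horizontal rod, its junction, the holder and a rectangle. Traverse them in this order, snaking through the rectangle column by column. All steps lie in $\{(1,0),(1,-1),(0,\pm1)\}$, so the path can be straightened in six rounds.

To reach an arbitrary target, reverse the schedule that takes the target to a line. ∎

## 8. Proof of Theorem 2

*Lower bound.* We use a standard counting argument. A structure has $O(n)$ bonds, and each amoebot has $O(1)$ possible actions. So at most $2^{O(nt)}$ labeled structures are reachable in $t$ rounds, under either collision rule. There are $n!/2$ labeled lines up to congruence. Some of them therefore need $t=\Omega(\log n)$.

*Upper bound.* By Theorem 1, it suffices to permute a horizontal line in $O(\log n)$ rounds. First consider a block of $m$ consecutive amoebots, where $m$ is a power of two, divided into consecutive pairs. We use two operations. Both take $O(1)$ rounds and can run in all blocks at once.

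- *Swap any chosen pairs.* The first amoebot of the pair expands into the common neighbor above and hands its old node to the second. It then takes over the second's old node and contracts into it.
- *For $m\ge4$, exchange the first members of the pairs in the left half with those in the right half.* Peel the former into the row above and the latter into the row below, as in Lemma 2. Each group forms a fully expanded wire of length $m/2$. Such a wire advances by $m/4$ along the resting line in two rounds: bond its front and contract, then bond its rear and expand. Advance each wire twice toward the other half, and reverse the peeling there.

Given a target order, pair the amoebots once by their current positions and once by their target positions. The union of two perfect matchings is bipartite. So we can color the amoebots *left* and *right* such that every pair of either kind has both colors.

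Swaps followed by one exchange bring all left amoebots into the left half. The same is possible starting from the target order. Recursively, and in parallel in the two halves, turn the first resulting order into the second. Then reverse the operations applied to the target. This takes $O(\log m)$ rounds.

For general $n$, number the amoebots by target position and let $m$ be the largest power of two with $m\le n$. We can sort any interval of length $m$. A left-to-right pass of at most three such sorts, on intervals overlapping in at least $m/2$ positions, puts the $m/2$ largest numbers in place. Repeat on the remaining positions until at most $m$ remain, and sort once more. This uses $O(1)$ sorts and hence $O(\log n)$ rounds. ∎
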